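\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ul}{\underline}

\title{$G_2$-instantons with point singularities:\\ a short proof of the deformation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Wang proved that a $G_2$-instanton with point singularities and trivial cokernel persists, with the same tangent connections, under small deformations of the $G_2$-structure. We give a short proof, based on one integration by parts on the tangent cone, the Riesz representation theorem, and interior elliptic estimates. It needs no separation of variables, no parametrix, and no elliptic theory on singular spaces. The same estimates yield Wang's Fredholm theorem and his local existence theorem. We also show that the cokernel can be trivial only if every tangent connection is flat.
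\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Donaldson and Thomas \cite{DT} proposed to study a $7$-manifold with a $G_2$-structure $\phi$ through the \emph{$G_2$-instantons}, the connections $A$ that satisfy
\begin{equation}\label{instanton}
F_A\wedge\psi=0,\qquad \psi=\star\phi .
\end{equation}
Tian's compactness theory \cite{Tian} suggests that limits of instantons may be singular at isolated points. This led Wang \cite{W} to the following question.

\medskip
\emph{Does such an instanton survive a small change of $\phi$, with its singularities intact?}
\medskip

The main theorem of \cite{W} says that it does when the linearised problem is unobstructed. Our purpose is to prove that theorem in a simpler way.

\begin{thm}[Wang]\label{Tsimple}
Let $A$ be an admissible $G_2$-instanton with finitely many singular points on a closed $7$-manifold, and suppose that its linearised operator $L$ has trivial cokernel. Then every sufficiently small admissible deformation of the $G_2$-structure carries a $G_2$-monopole with the same tangent connections as $A$. If the new structure is co-closed, the monopole is an instanton.
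\end{thm}

\begin{rmk}
The precise statement is Theorem \ref{Tmain}. It has the hypotheses and all the conclusions of \cite[Theorem 5.1]{W}. We take definitions from \cite{W}, but none of its results.
\end{rmk}

\begin{rmk}
The hypothesis on the cokernel is more restrictive than was expected in \cite[Remark 1.6]{W}. By Proposition \ref{Pflat}, it forces all tangent connections to be flat. Our proof of Theorem \ref{Tsimple} does not use this fact, and Theorems \ref{TFred} and \ref{Tlocal} below allow non-flat tangent connections.
\end{rmk}

The proof rests on three observations. First, \textbf{to solve $L\xi=f$ it is enough to bound the formal adjoint $L^*$ from below} on compactly supported sections. No inverse has to be constructed near the singular points. Second, \textbf{on the tangent cone this bound is an integration by parts}, because the Clifford relations alone reduce the operator to $r\partial_r-P$ with $P$ symmetric. Third, an $L^2$ norm is a square sum over dyadic annuli. If we \textbf{square-sum the H\"older norms on these annuli} as well, the ordinary interior estimate turns the $L^2$ solution into a H\"older solution with no loss in the weight. The resulting spaces control products, so the contraction principle finishes the proof.

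Theorems 1.7 and 1.13 of \cite{W} follow from the same estimates, in a paragraph each. Neither is needed for Theorem \ref{Tsimple}.

\begin{thm}[Wang]\label{TFred}
Let $A$ be an admissible connection of order $4$, let $p$ be $A$-generic, and let $b\ge0$. Then $L:W^{1,2}_{p,b}\to L^2_{p,b}$ and $L:H_{p,b}\to N_{p,b}$ are Fredholm. In both cases the target is the $L^2_{p,b}$-orthogonal sum of the image and a finite-dimensional space, and $L$ maps the orthogonal complement of its kernel isomorphically onto its image.
\end{thm}

\begin{thm}[Wang]\label{Tlocal}
Let $A_O$ be a smooth Hermitian Yang--Mills connection over $S^6$, that is, one whose pull-back to $\R^7\setminus0$ is an instanton for the Euclidean $G_2$-structure. For every sufficiently small admissible deformation of that structure over $\{|x|<\frac12\}$, there is a $G_2$-monopole over $\{0<|x|<\frac14\}$ with tangent connection $A_O$.
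\end{thm}

In \cite{W}, the square of the model operator is computed in polar coordinates and expanded in eigensections. The resulting ODEs are solved in four cases, and the local inverses are patched into a parametrix. The shortest alternative known to us is the one credited to Walpuski in the introduction of \cite{W}: put the first-order operator in cylindrical form and quote the theory of Lockhart--McOwen \cite{LM}, together with its H\"older counterpart \cite{MP}. The recent work of Gutwein--Wang \cite{GW} in dimension six also quotes the Fredholm theory of conical operators; see its introduction for related results of Sol\'e-Farr\'e in dimensions seven and eight. On that route the analysis lies inside the quoted theorems, which invert the model operator by Fourier transform, estimate the inverse in weighted spaces, and build a parametrix. The direct treatments of first-order operators in \cite[Chapter 3]{D}, \cite{W2} and \cite{DSW} also construct a model inverse. The proof below omits all of these steps.

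The individual devices are classical, and our contribution is their arrangement. The operator $P$ is a twisted form of the spherical Dirac operator of Clifford analysis \cite{DSS}. The identity \eqref{squares} is familiar from Floer theory \cite[Chapter 3]{D}. Rescaling on annuli and cutting off are used as in Bartnik \cite{B}. Solving by duality is H\"ormander's method \cite{H}; Ji--Zhu \cite{JZ} apply it to Dirac operators on cylindrical ends under curvature assumptions, and Pacard \cite{P} uses weighted duality for the Laplacian. Square sums of local norms are amalgam norms \cite{FS}. That a weighted $L^2$ bound gives a pointwise bound through interior estimates is also used in \cite{W}.

The whole proof of the main theorem is the following chain.
\[
\begin{array}{ccccccccc}
\text{Lemma \ref{Lpolar}}&\Rightarrow&\text{Prop.\ \ref{Pcone}}&\Rightarrow&\text{Prop.\ \ref{Papriori}}&\Rightarrow&\text{Prop.\ \ref{Pinverse}}&\Rightarrow&\text{Theorem \ref{Tmain}}\\
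&&&&&&\Uparrow\\
&&&&&&\text{Lemma \ref{Linterior}}
\end{array}
\]
Section \ref{Sdef} fixes the definitions. Section \ref{Slocal} contains the local estimates, and Section \ref{Sglobal} the right inverse. The nonlinear equation is solved in Section \ref{Spert}. Section \ref{Scoker} examines the hypothesis on the cokernel.

\section{Definitions and Setting}\label{Sdef}

Apart from the spaces $\cC^k_q$, the definitions are those of \cite{W}, up to equivalence of norms.

Let $M$ be a closed $7$-manifold with a smooth $G_2$-structure $(\phi,\psi)$, and let $X=M\setminus\{O_1,\dots,O_n\}$. We write $O$ for any of the $O_j$. Near $O$ we fix coordinates $x\in\R^7$, centred at $O$, in which $\phi(O)$ is the Euclidean form $\phi_0$. Let $r:X\to(0,\frac12]$ be smooth and equal to $|x|$ near each $O$. Fix $\alpha\in(0,1)$. Constants $C$ depend only on the background data and the weights.

\begin{Def}[Admissible bundles and connections]
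An $SO(m)$-bundle or unitary bundle $E\to X$ is \emph{admissible} if near each $O$ it is pulled back from $S^6$ by $x\mapsto x/|x|$. A smooth connection $A$ on $E$ is \emph{admissible of order $k$} if for each $O$ there is a smooth connection $A_O$ over $S^6$, the \emph{tangent connection}, such that near $O$
\begin{equation}\label{rate}
\sum_{l=0}^k r^{l+1}|\nabla^l(A-A_O)|\le C(-\log r)^{-\mu_1}
\end{equation}
for some $\mu_1>0$, the \emph{polynomial rate}. Here $\nabla$ is the coordinate derivative coupled to the pull-back of $A_O$; we extend it smoothly over $X$. If the right side can be replaced by $Cr^{\mu_0}$ with $\mu_0>0$, then $A$ has \emph{exponential rate} $\mu_0$ at $O$.
\end{Def}

\begin{Def}[Admissible deformations]
An \emph{admissible $\delta$-deformation} of $\phi$ is a smooth $G_2$-structure $(\ul\phi,\ul\psi)$ with $|\ul\phi-\phi|_{C^5}\le\delta$ and $\ul\phi=\phi$ at every $O_j$. Its Hodge star is written $\ul\star$.
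\end{Def}

From now on $A$ is admissible of order $4$. The linearised operator acts on sections $\xi=(\sigma,a)$ of $\Xi=(\Lambda^0\oplus\Lambda^1)\otimes\ad E$ by
\[
L(\sigma,a)=\bigl(d_A^*a,\ d_A\sigma+\star(d_Aa\wedge\psi)\bigr).
\]
Its symbol is $c(\zeta)(\sigma,a)=(-\langle\zeta,a\rangle,\ \sigma\zeta+\star(\zeta\wedge a\wedge\psi))$. Up to a sign convention, $\star(\zeta\wedge a\wedge\psi)$ is the cross product $\zeta\times a$, which is skew in $a$ and satisfies $\zeta\times(\zeta\times a)=\langle\zeta,a\rangle\zeta-|\zeta|^2a$. Hence
\begin{equation}\label{clifford}
c(\zeta)^*=-c(\zeta),\qquad c(\zeta)^2=-|\zeta|^2 .
\end{equation}
Let $L^*$ be the unweighted formal adjoint. By Stokes' theorem, $L^*-L$ is an algebraic operator whose coefficients are linear in $d\psi$.

Let $L_O$ be the operator on $\R^7\setminus0$ formed from $A_O$ and $\phi_0$. \textbf{The letter $D$ will stand for either $L$ or $L^*$.} By \eqref{rate} and $\phi(O)=\phi_0$, near each $O$ we have
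\begin{equation}\label{asymp}
D-L_O=S_1\nabla+S_0,\qquad \sum_{l=0}^3\bigl(r^l|\nabla^lS_1|+r^{l+1}|\nabla^lS_0|\bigr)\to0\quad\text{as }r\to0 .
\end{equation}

\begin{Def}[Generic weights]
In the coordinate frame, a section of $\Xi$ over $\R^7\setminus0$ is an $r$-dependent section of $\R^8\otimes\ad E\to S^6$. The tangential operator $\Upsilon$ is defined by
\begin{equation}\label{upsilon}
-L_O^2=\partial_r^2+\frac6r\,\partial_r+\frac{\Upsilon-1}{r^2}.
\end{equation}
(In \cite[Section 3.1]{W} the components are multiplied by $r$, so the same formula appears as $\partial_r^2+4r^{-1}\partial_r+r^{-2}(\Upsilon-5)$.) A real number $p$ is \emph{$A$-generic} if, at every $O$, neither $\frac{29}4-p^2$ nor $\frac{29}4-(1-p)^2$ is an eigenvalue of $\Upsilon$.
\end{Def}

\begin{Def}[Sobolev spaces and the cokernel]
The spaces $L^2_q$ and $W^{1,2}_q$ have the norms
\[
\|\xi\|_q=\|r^q\xi\|_{L^2(X)},\qquad \|\xi\|_{1,q}=\|\nabla\xi\|_q+\|\xi\|_{q-1}.
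\]
The \emph{cokernel} of $L$ at the weight $p$ is the orthogonal complement of $L(W^{1,2}_p)$ in $L^2_p$.
\end{Def}

The space $C_c^\infty(X)$ is dense in $W^{1,2}_q$: multiply by cut-offs $\eta_\epsilon$ with $|d\eta_\epsilon|\le C/r$, use dominated convergence, and mollify. Therefore $f\mapsto r^{2p}f$ identifies the cokernel with
\begin{equation}\label{coker}
\cK_p=\{u\in L^2_{-p}\ :\ L^*u=0\text{ on }X\}.
\end{equation}

\begin{Def}[H\"older norms]
Fix a small $\tau>0$. Enumerate as $U_i$ the set $U_0=\{r\ge\tau\}$ and the annuli $\{\rho/2\le|x|\le2\rho\}$ about the $O_j$, where $\rho=\tau,\tau/2,\tau/4,\dots$. Let $\rho_i$ be the corresponding $\rho$, with $\rho_0=1$. Let $[\xi]_{k,i}$ be the $C^{k,\alpha}$ norm of $\xi$ on $U_i$ after dilation to unit size; on an annulus, this is the norm of $y\mapsto\xi(\rho_iy)$ in the coordinate frame. The Banach space $\cC^k_q$ has the norm
\[
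\|\xi\|_{\cC^k_q}=\Bigl(\sum_i\rho_i^{2q+7}[\xi]_{k,i}^2\Bigr)^{1/2}.
\]
The hybrid spaces $H_q$ and $N_q$ of \cite{W} have the norms
\[
\|\xi\|_{H_q}=\|\xi\|_{1,q}+\sup_i\rho_i^{q+5/2}[\xi]_{2,i},\qquad
\|f\|_{N_q}=\|f\|_q+\sup_i\rho_i^{q+7/2}[f]_{1,i}.
\]
A second subscript $b$, as in $L^2_{q,b}$ or $H_{q,b}$, means that the norm is applied to $(-\log r)^b\xi$.
\end{Def}

Since $U_i$ has volume comparable to $\rho_i^7$, there are continuous inclusions
\begin{equation}\label{incl}
\cC^2_q\subset L^2_q,\qquad \cC^3_{q-1}\subset H_q .
\end{equation}

\section{Local theory}\label{Slocal}

\subsection{The model case}

\begin{lem}\label{Lpolar}
There is a symmetric elliptic operator $P$ of first order on $\R^8\otimes\ad E\to S^6$ such that
\begin{equation}\label{polar}
-c(x)L_O=r\partial_r-P .
\end{equation}
If $-\frac52-q$ is an eigenvalue of $P$, then $\frac{29}4-q^2$ is an eigenvalue of $\Upsilon$.
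\end{lem}

\begin{proof}
We have $L_O=\sum_jc_j\nabla_j$ with constant matrices $c_j=c(dx_j)$. By \eqref{clifford},
\[
c(x)L_O=\sum_{i,j}x_ic_ic_j\nabla_j=-r\partial_r+P,\qquad P=\sum_{i<j}c_ic_j\,(x_i\nabla_j-x_j\nabla_i).
\]
Each $c_ic_j$ is a constant skew matrix. Each $x_i\nabla_j-x_j\nabla_i$ is the covariant derivative along a rotation of $S^6$, so it is skew on $L^2(S^6)$. The two factors commute, so $P$ is symmetric. Its symbol at a covector $\zeta\perp x$ is $c(x)c(\zeta)$, which is invertible for $\zeta\ne0$.

If $Pw=\lambda w$, then $L_O(r^\lambda w)=0$. So \eqref{upsilon} gives $\Upsilon w=\bigl(\frac{29}4-(\lambda+\frac52)^2\bigr)w$.
\end{proof}

Call $q$ \emph{critical} if $-\frac52-q$ is an eigenvalue of $P$ at some $O$. The critical values form a closed discrete set. By the lemma, \textbf{if $p$ is $A$-generic, then $p$ and $1-p$ are not critical}.

\begin{prop}\label{Pcone}
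Suppose that $q$ is not critical. Then, with $r=|x|$,
\begin{equation}\label{cone}
\|u\|_{1,q}\le C\|L_Ou\|_q\qquad\text{for all }u\in C_c^\infty(\R^7\setminus0).
\end{equation}
Moreover, there is $\tau_0>0$ such that $\|u\|_{1,q}\le C\|Du\|_q$ for all $u\in W^{1,2}_q(X)$ supported in $\{r\le\tau_0\}$. The constants are locally uniform in $q$.
\end{prop}

\begin{proof}
Put $\lambda=-\frac52-q$, $t=\log r$ and $u=r^\lambda w$. The exponent is chosen so that $\|u\|_{1,q}$ is equivalent to the $W^{1,2}$ norm of $w$ on the cylinder $\R\times S^6$. By \eqref{polar}, with norms on the right taken in $L^2(S^6)$,
\begin{equation}\label{squares}
\|L_Ou\|_q^2=\int_\R\|\partial_tw-(P-\lambda)w\|^2dt=\int_\R\bigl(\|\partial_tw\|^2+\|(P-\lambda)w\|^2\bigr)dt .
\end{equation}
Indeed, since $P$ is symmetric, the cross term is the $t$-derivative of $-\langle(P-\lambda)w,w\rangle$. The operator $P-\lambda$ is elliptic and injective on a closed manifold, so $\|w\|_{W^{1,2}(S^6)}\le C\|(P-\lambda)w\|$, locally uniformly in $\lambda$. This proves \eqref{cone}.

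By density, \eqref{cone} holds for $u\in W^{1,2}_q$ supported near $O$. By \eqref{asymp}, $\|(D-L_O)u\|_q\le\epsilon\|u\|_{1,q}$, where $\epsilon\to0$ as $\tau_0\to0$. For small $\tau_0$ this term is absorbed.
\end{proof}

\subsection{Interior estimates}

We quote the standard interior estimates for elliptic systems \cite{DN}, \cite[Chapter 6]{M}. Let $T$ be a first-order elliptic system with smooth coefficients on a bounded domain $\Omega'$, and let $\Omega\Subset\Omega'$. If $\xi\in L^2(\Omega')$, then
\begin{align}
\|\xi\|_{W^{1,2}(\Omega)}&\le C\bigl(\|T\xi\|_{L^2(\Omega')}+\|\xi\|_{L^2(\Omega')}\bigr),\label{intL2}\\
\|\xi\|_{C^{k+1,\alpha}(\Omega)}&\le C\bigl(\|T\xi\|_{C^{k,\alpha}(\Omega')}+\|\xi\|_{L^2(\Omega')}\bigr),\label{intH}
\end{align}
whenever the right side is finite, $T\xi$ being taken as a distribution. The constants depend only on the domains, $k$, $\alpha$, the ellipticity constant, and the $C^{k+1}$ norm of the coefficients. (Estimate \eqref{intH} is often stated with a $C^0$ norm as its last term. Finitely many applications of the interior $L^s$ estimate and of Sobolev embedding give the form above.)

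\begin{lem}\label{Linterior}
Let $q\in\R$ and $\xi\in L^2_{q-1}$. Each of the following holds whenever its right side is finite:
\begin{align}
\|\xi\|_{1,q}&\le C\bigl(\|D\xi\|_q+\|\xi\|_{q-1}\bigr),\label{regW}\\
\|\xi\|_{\cC^3_{q-1}}&\le C\bigl(\|D\xi\|_{\cC^2_q}+\|\xi\|_{q-1}\bigr),\label{regC}\\
\|\xi\|_{H_q}&\le C\bigl(\|D\xi\|_{N_q}+\|\xi\|_{q-1}\bigr).\label{regH}
\end{align}
\end{lem}

\begin{proof}
Enlarge $U_i$ to $U_i'=\{\rho_i/4\le|x|\le4\rho_i\}$, and $U_0$ to $U_0'=\{r\ge\tau/2\}$. Write $[\,\cdot\,]'_{k,i}$ for the rescaled norm on $U'_i$. By \eqref{asymp}, after dilation the operators $\rho_iD$ are uniformly elliptic with coefficients bounded in $C^3$. So for $k=1,2$, estimate \eqref{intH} gives
\[
\rho_i^{q+5/2}[\xi]_{k+1,i}\le C\bigl(\rho_i^{q+7/2}[D\xi]'_{k,i}+\|r^{q-1}\xi\|_{L^2(U_i')}\bigr),
\]
with $C$ independent of $i$. Each $U_i'$ meets only a bounded number of the other pieces, all of comparable size. Squaring and summing over $i$, with $k=2$, gives \eqref{regC}. The same argument applied to \eqref{intL2} gives \eqref{regW}. Taking the supremum over $i$, with $k=1$, and adding \eqref{regW} gives \eqref{regH}.
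\end{proof}

\section{Global Theory}\label{Sglobal}

\subsection{Global a priori estimate}

\begin{prop}\label{Papriori}
If $q$ is not critical, then $D:W^{1,2}_q\to L^2_q$ has finite-dimensional kernel, and $\|u\|_{1,q}\le C\|Du\|_q$ for all $u$ orthogonal to the kernel in $W^{1,2}_q$.
\end{prop}

\begin{proof}
Let $\chi$ be a cut-off equal to $1$ near the $O_j$ and supported in $\{r\le\tau_0\}$. Estimate $\chi u$ by Proposition \ref{Pcone}, and $(1-\chi)u$ by \eqref{intL2}. The commutator $[D,\chi]$ is algebraic and compactly supported in $X$. So for some compact $K\subset X$,
\[
\|u\|_{1,q}\le C\bigl(\|Du\|_q+\|u\|_{L^2(K)}\bigr).
\]
Let $\|u_k\|_{1,q}=1$ and $Du_k\to0$. By Rellich's theorem a subsequence converges in $L^2(K)$. By the last inequality it converges in $W^{1,2}_q$, and the limit is a unit vector in the kernel. Thus the unit sphere of the kernel is compact, and no such sequence can be orthogonal to the kernel.
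\end{proof}

\subsection{The right inverse}

\begin{prop}\label{Pinverse}
Suppose that $1-p$ is not critical and $\cK_p=0$. Then $L$ has a linear right inverse $Q$ which is bounded from $L^2_p$ to $W^{1,2}_p$ and from $\cC^2_p$ to $\cC^3_{p-1}$.
\end{prop}

\begin{proof}
Since $W^{1,2}_{1-p}\subset L^2_{-p}$, the kernel of $L^*$ in $W^{1,2}_{1-p}$ lies in $\cK_p=0$. Proposition \ref{Papriori} gives
\begin{equation}\label{dual}
\|u\|_{-p}\le C\|L^*u\|_{1-p}\qquad\text{for all }u\in C_c^\infty(X).
\end{equation}
Hence, for $f\in L^2_p$, the rule $L^*u\mapsto\int\langle f,u\rangle$ defines a functional of norm at most $C\|f\|_p$ on the subspace $L^*C_c^\infty(X)$ of $L^2_{1-p}$. Extend it by continuity to the closure, and by zero on the orthogonal complement. The dual of $L^2_{1-p}$ is $L^2_{p-1}$, so we obtain a section $Qf$, linear in $f$, with
\[
\|Qf\|_{p-1}\le C\|f\|_p,\qquad \int\langle Qf,L^*u\rangle=\int\langle f,u\rangle\quad\text{for all }u\in C_c^\infty(X).
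\]
The second formula says that $LQf=f$. The two bounds now follow from \eqref{regW}, \eqref{regC} and \eqref{incl}.
\end{proof}

This is all the linear theory needed for Theorem \ref{Tmain}.

\subsection{Fredholm theory}

\begin{proof}[Proof of Theorem \ref{TFred}]
Put $h=(-\log r)^b$. The operator $hLh^{-1}$ and its adjoint are elliptic and satisfy \eqref{asymp}. These are the only properties of $D$ used above, so we may assume $b=0$.

By Proposition \ref{Papriori} with $q=p$, the map $L:W^{1,2}_p\to L^2_p$ has finite-dimensional kernel and closed image. By \eqref{regH} with $D=L^*$, we have $\cK_p\subset H_{1-p}\subset W^{1,2}_{1-p}$. So $\cK_p$ is finite-dimensional, by Proposition \ref{Papriori} with $q=1-p$, and the cokernel $r^{-2p}\cK_p$ lies in $N_p$. By \eqref{regH} with $D=L$, the kernel lies in $H_p$ and $L(H_p)=N_p\cap L(W^{1,2}_p)$. Hence $L(H_p)$ is closed in $N_p$, and the orthogonal splitting of $L^2_p$ into image and cokernel restricts to $N_p$. The last assertion is the open mapping theorem.
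\end{proof}

\section{Perturbation}\label{Spert}

The monopole equation for $(\ul A,\sigma)$, where $\ul A=A+a$, and its gauge condition are
\begin{equation}\label{monopole}
d_A^{\ul\star}a=0,\qquad d_{\ul A}\sigma+\ul\star(F_{\ul A}\wedge\ul\psi)=0 .
\end{equation}

\begin{thm}\label{Tmain}
Let $A$ be an admissible $\psi$-instanton of order $4$ on an admissible bundle. Let $p\in(-\frac52,-\frac32)$ be $A$-generic, and suppose that the cokernel of $L$ at the weight $p$ is trivial. Then there are $\delta_0,C>0$ such that, for every admissible $\delta$-deformation with $\delta\le\delta_0$, equation \eqref{monopole} has a smooth solution $\xi=(\sigma,a)$ on $X$ with the following properties.
\begin{enumerate}
\item[(i)] $\|\xi\|_{H_p}\le C\delta$, and $\sum_{l=0}^3r^{l+1}|\nabla^l\xi|\le C\delta\,r^{-3/2-p}$.
\item[(ii)] $\ul A$ is admissible of order $3$, with the same tangent connections and polynomial rates as $A$. If $A$ has exponential rate $\mu_0$ at $O_j$, then $\ul A$ has exponential rate $\min\{\mu_0,-\frac32-p\}$ there.
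\item[(iii)] If $d\ul\psi=0$, then $\ul A$ is a $\ul\psi$-instanton.
\end{enumerate}
\end{thm}

Properties (i) and (ii) contain Condition $\circledS_{A,p}$ of \cite{W}.

\begin{proof}
Put $\cH=\cC^3_{p-1}$ and $\cN=\cC^2_p$, and let $Q:\cN\to\cH$ be given by Proposition \ref{Pinverse}. Let $\ul L$ be the linearised operator formed from $A$ and $\ul\phi$. Since $F_A\wedge\psi=0$, equation \eqref{monopole} reads
\[
L\xi+R(\xi)=0,\qquad R(\xi)=e+(\ul L-L)\xi+B(\xi,\xi),
\]
where $B$ is symmetric and bilinear, and
\[
e=\bigl(0,\ \ul\star(F_A\wedge(\ul\psi-\psi))\bigr),\qquad B(\xi,\xi)=\bigl(0,\ [a,\sigma]+\tfrac12\ul\star([a\wedge a]\wedge\ul\psi)\bigr).
\]

The form $\ul\psi-\psi$ is $O(\delta)$ in $C^5$ and vanishes at the $O_j$, so $[\ul\psi-\psi]_{2,i}\le C\delta\rho_i$. By \eqref{rate}, $[F_A]_{2,i}\le C\rho_i^{-2}$. Hence
\[
[e]_{2,i}\le C\delta\rho_i^{-1},\qquad [(\ul L-L)\xi]_{2,i}\le C\delta\rho_i^{-1}[\xi]_{3,i},\qquad [B(\xi,\eta)]_{2,i}\le C[\xi]_{2,i}[\eta]_{2,i}.
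\]
Multiply by $\rho_i^{p+7/2}$, square, and sum. Because $p>-\frac52$, the series $\sum\rho_i^{2p+5}$ converges. Because $p<-\frac32$, we have $[\eta]_{2,i}\le C\rho_i^{-1}\|\eta\|_\cH$. Therefore
\begin{equation}\label{three}
\|e\|_\cN\le C\delta,\qquad \|(\ul L-L)\xi\|_\cN\le C\delta\|\xi\|_\cH,\qquad \|B(\xi,\eta)\|_\cN\le C\|\xi\|_\cH\|\eta\|_\cH .
\end{equation}
So the map $\Phi(f)=-R(Qf)$ of $\cN$ to itself satisfies, for some $C_1$,
\[
\|\Phi(0)\|_\cN\le C_1\delta,\qquad \|\Phi(f)-\Phi(g)\|_\cN\le C_1\bigl(\delta+\|f\|_\cN+\|g\|_\cN\bigr)\|f-g\|_\cN .
\]
If $C_1(1+4C_1)\delta_0\le\frac12$, then $\Phi$ is a contraction of the closed ball of radius $2C_1\delta$. Let $f$ be its fixed point. Then $\xi=Qf$ solves \eqref{monopole}, and $\|\xi\|_\cH\le C\delta$. It is smooth on $X$, by repeated application of \eqref{intH} to $\ul L\xi=-e-B(\xi,\xi)$.

The bound on $\|\xi\|_\cH$ and \eqref{incl} give (i). Adding (i) to \eqref{rate} gives (ii), since $-\frac32-p>0$.

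Finally, let $d\ul\psi=0$. By \eqref{monopole} and the Bianchi identity, in the metric of $\ul\phi$,
\[
|d_{\ul A}\sigma|^2\,dV=-\langle d_{\ul A}\sigma\wedge F_{\ul A}\rangle\wedge\ul\psi=-d\bigl(\langle\sigma,F_{\ul A}\rangle\wedge\ul\psi\bigr).
\]
Integrate over $\{r\ge\epsilon\}$. As $\sigma=O(r^{-1})$ and $F_{\ul A}=O(r^{-2})$, the boundary term is $O(\epsilon^3)$. Hence $d_{\ul A}\sigma=0$, and \eqref{monopole} gives $F_{\ul A}\wedge\ul\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlocal}]
Take $X=\R^7\setminus0$, $r=|x|$, $A=A_O$ and $\phi=\phi_0$, and let the $U_i$ be all the dyadic annuli. Then $L=L^*=L_O$. Choose $p\in(-\frac52,-\frac32)$ with $1-p$ not critical. Inequality \eqref{cone} gives \eqref{dual} directly, and the rest of the proof of Proposition \ref{Pinverse} produces $Q$. Now replace $R$ by $\chi R$, where $\chi$ is a cut-off equal to $1$ on $\{|x|\le\frac14\}$ and supported in $\{|x|<\frac12\}$. Only annuli with $\rho_i\le1$ meet the support of $\chi$, so \eqref{three} holds for the three terms of $\chi R$. The fixed point gives a solution of \eqref{monopole} where $\chi=1$. It obeys the pointwise bound in (i), so its tangent connection is $A_O$.
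\end{proof}

\section{Characterizing the cokernel}\label{Scoker}

Nothing in this section is used above. In \cite[Theorem 6.1]{W} the cokernel is described by a slightly stronger growth condition than \eqref{coker}. The next lemma shows that testing the hypothesis of Theorem \ref{Tmain} on that class makes no difference.

\begin{lem}
Let $\mu>0$, and suppose that $I=[1-p-\mu,1-p]$ contains no critical value. Then $\cK_p\subset\cC^3_{-p-\mu}$. In particular, elements of the cokernel are $O(r^{-7/2-p+\mu})$.
\end{lem}

\begin{proof}
Let $u\in\cK_p$, and suppose that $u\in L^2_{q-1}$ for some $q\in I$. By \eqref{regW}, $u\in W^{1,2}_q$. Apply Proposition \ref{Pcone}, whose constants are uniform on $I$, to $u_\epsilon=(r+\epsilon)^{-\beta}\chi u$. Here $\beta>0$, and $\chi$ is as in Proposition \ref{Papriori}. Since $L^*u=0$, we get $\|u_\epsilon\|_{q-1}\le C\beta\|u_\epsilon\|_{q-1}+C'$, with $C'$ independent of $\epsilon$. Take $\beta\le1/(2C)$ and let $\epsilon\to0$. This gives $u\in L^2_{q-\beta-1}$. Starting from $q=1-p$, finitely many steps give $u\in L^2_{-p-\mu}$. Now apply \eqref{regC}.
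\end{proof}

The last result limits the scope of Theorem \ref{Tmain}. It uses contractions of the curvature with vector fields, as Wang \cite{W3} does for one-dimensional singularities. For the relation between obstructions and moving the singular points in dimension six, see \cite{GW}.

\begin{prop}\label{Pflat}
Let $A$ be an admissible instanton of order $4$ with $\cK_p=0$ for some $p\in(-\frac52,-\frac32)$. Then every tangent connection of $A$ is flat.
\end{prop}

\begin{proof}
Choose $s\in(-\frac32,-\frac12)$ with $1-s$ not critical. Since $\cK_s\subset\cK_p=0$, the operator $L$ has a right inverse $Q:L^2_s\to W^{1,2}_s$. The inclusion $W^{1,2}_s\subset L^2_s$ is compact, by Rellich's theorem and the bound $\|r^s\eta\|_{L^2(r<\epsilon)}\le\epsilon\|\eta\|_{s-1}$. So $L^*Q=1+(L^*-L)Q$ is a compact perturbation of the identity of $L^2_s$. It is injective, because $W^{1,2}_s\subset L^2_{-p}$ and $\cK_p=0$. By the Fredholm alternative, $L^*$ maps $W^{1,2}_s$ onto $L^2_s$.

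Let $v$ be a smooth vector field on $M$, and put $\xi=(0,\iota_vF_A)$. Applying $d_A\iota_v$ to \eqref{instanton} and using the Bianchi identity gives $d_A(\iota_vF_A)\wedge\psi=O(|F_A|)$. Equation \eqref{instanton} is equivalent to $\star F_A=-\phi\wedge F_A$, so $d_A^*F_A=O(|F_A|)$, and therefore $d_A^*(\iota_vF_A)=O(|F_A|)$. Thus $L^*\xi=O(r^{-2})$, which lies in $L^2_s$ because $s>-\frac32$.

Choose $\eta\in W^{1,2}_s$ with $L^*\eta=L^*\xi$. Then $\xi-\eta\in\cK_p=0$, so $\xi\in L^2_{s-1}$. As $v$ is arbitrary, $F_A\in L^2_{s-1}$. But $r^2|F_A-F_{A_O}|\to0$ at $O$, and $F_{A_O}$ is homogeneous of degree $-2$. If $F_{A_O}\ne0$, we would get $\int_0r^{2s}dr<\infty$, which is false for $s<-\frac12$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{B} R.~Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.
\bibitem{DSW} X.~Dai, Y.~Sun and C.~Wang, \emph{Positive mass theorem for asymptotically flat spin manifolds with isolated conical singularities}, arXiv:2310.13285.
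\bibitem{DSS} R.~Delanghe, F.~Sommen and V.~Sou\v cek, \emph{Clifford Algebra and Spinor-Valued Functions}, Kluwer, 1992.
\bibitem{D} S.~K.~Donaldson, \emph{Floer Homology Groups in Yang--Mills Theory}, Cambridge University Press, 2002.
\bibitem{DT} S.~K.~Donaldson and R.~P.~Thomas, \emph{Gauge theory in higher dimensions}, in The Geometric Universe, Oxford University Press, 1998, 31--47.
\bibitem{DN} A.~Douglis and L.~Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 503--538.
\bibitem{FS} J.~J.~F.~Fournier and J.~Stewart, \emph{Amalgams of $L^p$ and $\ell^q$}, Bull. Amer. Math. Soc. 13 (1985), 1--21.
\bibitem{GW} D.~Gutwein and Y.~Wang, \emph{The moduli space of conically singular instantons over an $SU(3)$-manifold}, arXiv:2604.06057.
\bibitem{H} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.
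\bibitem{JZ} Q.~Ji and K.~Zhu, \emph{Solvability of Dirac type equations}, arXiv:1407.6936.
\bibitem{LM} R.~B.~Lockhart and R.~C.~McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa (4) 12 (1985), 409--447.
\bibitem{MP} V.~G.~Maz'ya and B.~A.~Plamenevskii, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Math. Nachr. 81 (1978), 25--82.
\bibitem{M} C.~B.~Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.
\bibitem{P} F.~Pacard, \emph{Connected sum constructions in geometry and nonlinear analysis}, lecture notes.
\bibitem{Tian} G.~Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000), 193--268.
\bibitem{W} Y.~Wang, \emph{Deformation of singular connections I: $G_2$-instantons with point singularities}, arXiv:1602.05701.
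\bibitem{W2} Y.~Wang, \emph{An elliptic theory of indicial weights and applications to non-linear geometry problems}, arXiv:1702.05864.
\bibitem{W3} Y.~Wang, \emph{Atiyah classes and the essential obstructions in deforming a singular $G_2$-instanton}, arXiv:2011.15042.
\end{thebibliography}

\end{document}
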